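\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem*{theoremds}{Theorem 1}
\newtheorem*{cortwo}{Corollary 2}
\newtheorem*{obstruction}{Lemma (the Obstruction Lemma)}
\newtheorem*{flattening}{Lemma (the Flattening Lemma)}
\newtheorem*{connecting}{Lemma (the Connecting Lemma)}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\M}{\mathcal M}
\newcommand{\Mmin}{\mathcal M_{\min}}
\newcommand{\N}{\mathscr N}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Lyapunov optimization: sharp regularity]
{Lyapunov optimization for non-generic expanding maps: sharp regularity in every dimension}
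\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a smooth expanding map or repeller, in any dimension, is a $C^{1,\omega}$ limit of maps with non-constant Lyapunov exponent and uncountably many ergodic, fully supported Lyapunov minimizing measures of positive entropy if and only if the modulus $\omega$ fails the Dini condition. In that case the set of all minimizing measures can be any Choquet simplex, with every member fully supported and of positive entropy. The minimizing measures can include equilibrium states of H\"older potentials if and only if $\int_r^1\omega(t)\,dt/t$ grows at least like $\log\log(1/r)$.
\end{abstract}
\maketitle

\section{Introduction}
Ergodic optimization asks which invariant measures of a dynamical system minimize the integral of a given function. In Lyapunov optimization, introduced by Contreras, Lopes and Thieullen \cite{CLT}, the function is the logarithm of the Jacobian, so it can be changed only by changing the dynamics. The typical answer depends on smoothness. Periodic minimizing measures are typical in suitable spaces of expanding circle maps with H\"older or Lipschitz derivative \cite{CLT,HXY}. For a generic $C^1$ expanding map the optimizing measure is unique, fully supported and of zero entropy. This is due to Jenkinson and Morris \cite{JM} on the circle, and to Morita and Tokunaga \cite{MT} in higher dimension.

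Off the generic set the picture is different. Shinoda and Takahasi \cite[Theorem A]{ST} found a dense set of $C^1$ expanding Markov maps of the interval with uncountably many ergodic, fully supported Lyapunov minimizing measures of positive entropy. Their measures are equilibrium states of H\"older potentials, while the derivatives of their maps are not H\"older continuous. The proof combines a theorem of Shinoda \cite{Sh}, which rests on the Bishop--Phelps theorem, with a perturbation in the gaps of a one-dimensional Cantor set. Shinoda's theorem has been extended to continuous potentials over many other systems \cite{STY,HLT}. These arguments give no modulus of continuity and do not identify the set of all minimizing measures. Every closed face of the simplex of invariant measures is the minimizing set of some potential \cite{Je}, but that potential too is only known to be continuous.

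Regularity between H\"older and $C^0$ has recently been studied for potentials over a fixed system. The Ma\~n\'e lemma holds under the Dini condition \cite{Bou01}. Jenkinson, Zhang and Zhao \cite{JZZ} and Jenkinson and Zhao \cite{JZ} proved that it fails for every other modulus. Jiang, Li and Sun \cite{JLS} found a second threshold, which governs freezing phase transitions. In this paper we show that these two thresholds are the exact limits of the two phenomena found in \cite{ST}, in every dimension.

Let $M\subset\mathbb R^m$ be a closed connected smooth manifold of dimension $d\ge1$, with the induced metric. A \emph{repeller} of a $C^1$ map $f\colon M\to M$ is an infinite compact set $\Lambda=f(\Lambda)$ such that:
\begin{itemize}
\item[(R1)] there are $c>0$, $\lambda>1$ with $\|Df^n(x)v\|\ge c\lambda^n\|v\|$ for all $x\in\Lambda$, $v\in T_xM$, $n\geq1$;
\item[(R2)] $\Lambda=\bigcap_{n\ge0}f^{-n}(U)$ for some open set $U$;
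\item[(R3)] $f|_\Lambda$ is topologically mixing.
\end{itemize}
For an expanding map of $M$ one takes $\Lambda=M$. Maps $C^1$ close to $f$ are always considered on the continuation of $\Lambda$. For an invariant probability measure $\mu$ on $\Lambda$, the integral $\int\log|\det Df|\,d\mu$ is the sum of its Lyapunov exponents. Let $\chi_{\inf}(f)$ and $\chi_{\sup}(f)$ be the extreme values of this integral. A measure attaining $\chi_{\inf}(f)$ is \emph{Lyapunov minimizing}, and $\Mmin(f)$ is the set of such measures. We call $f$ \emph{non-degenerate} if $\chi_{\inf}(f)\ne\chi_{\sup}(f)$. A measure is \emph{fully supported} if its support is the repeller.

A \emph{modulus} is a continuous, concave, non-decreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. Regarding maps as $\mathbb R^m$-valued, put
$$\|f\|_{1,\omega}=\|f\|_{C^1}+\sup_{x\ne y}\frac{\|Df(x)-Df(y)\|}{\omega(\dist(x,y))},\qquad
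\Omega(r)=\int_r^1\frac{\omega(t)}{t}\,dt .$$
The $C^{1,\omega}$ maps are those of finite norm. The modulus is \emph{Dini} if $\Omega$ is bounded. Smooth means $C^\infty$.

\begin{theorema}
Let $f_0$ be a smooth map with a repeller and $\omega$ a modulus. The following are equivalent:
\begin{itemize}
\item[(a)] $\omega$ is not Dini;
\item[(b)] some non-degenerate $C^{1,\omega}$ map with a repeller has a fully supported Lyapunov minimizing measure;
\item[(c)] $f_0$ is a $\|\cdot\|_{1,\omega}$-limit of non-degenerate maps, each having uncountably many Lyapunov minimizing measures which are ergodic, fully supported and of positive entropy;
\item[(d)] for every non-empty metrizable Choquet simplex $\Delta$, $f_0$ is a $\|\cdot\|_{1,\omega}$-limit of non-degenerate maps $f$ for which $\Mmin(f)$ is affinely homeomorphic to $\Delta$ and consists of fully supported measures of positive entropy.
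\end{itemize}
\end{theorema}

Theorem A follows from a statement which prescribes the minimizing measures up to isomorphism. Subshifts are two-sided and have finite alphabets. We write $\sigma$ for the shift and $\M(Z)$ for the set of invariant probability measures of a subshift $Z$. Let $h^*(f)$ be the largest entropy of a measure in $\Mmin(f)$.

\begin{theoremb}
Let $f_0$ be a smooth map with a repeller, $\omega$ a non-Dini modulus and $\eps>0$. There exists $h_0>0$ with $h_0\ge h^*(f_0)$ and the following property. For every infinite minimal subshift $Z$ with $h_{\rm top}(Z)<h_0$ there is a non-degenerate map $f$ with $\|f-f_0\|_{1,\omega}<\eps$ such that:
\begin{itemize}
\item[-] every measure in $\Mmin(f)$ is fully supported;
\item[-] there is an affine homeomorphism $\Theta\colon\M(Z)\to\Mmin(f)$ such that, for every $\nu$, the natural extension of $(f,\Theta\nu)$ is isomorphic to $(\sigma,\nu)$.
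\end{itemize}
\end{theoremb}

The bound $h^*(f_0)$ is optimal as $\eps\to0$, because entropy, and hence $h^*$, is upper semicontinuous. For a linear expanding map of a torus it is the full topological entropy.

Equilibrium states require a rougher map. We call a measure a \emph{Gibbs state} if it is the equilibrium state of a H\"older continuous potential on the repeller. Gibbs states are ergodic, fully supported and of positive entropy.

\begin{theoremc}
Let $f_0$ be a smooth map with a repeller and $\omega$ a modulus. The following are equivalent:
\begin{itemize}
\item[(a)] $\displaystyle\liminf_{r\to0}\Omega(r)/\log\log(1/r)>0$;
\item[(b)] some non-degenerate $C^{1,\omega}$ map with a repeller has a Lyapunov minimizing Gibbs state;
\item[(c)] $f_0$ is a $\|\cdot\|_{1,\omega}$-limit of non-degenerate maps, each having uncountably many Lyapunov minimizing Gibbs states.
\end{itemize}
\end{theoremc}

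The negation of (a) is the weak log-log Dini condition of \cite{JLS}. A modulus equal to $1/\log(1/t)$ near $0$ satisfies (a) in both Theorems A and C. One equal to $1/(\log(1/t)\log\log(1/t))$ satisfies it only in Theorem A. The theorems assert approximation of smooth maps, which gives density in the $C^1$ topology. We do not claim density in the whole non-separable space $C^{1,\omega}$.

The class $\mathscr E$ of \cite{ST} is defined as follows. Fix $p\ge2$ disjoint closed subintervals of $[0,1]$ whose union $X$ contains $0$ and $1$. A $C^1$ map on $X$ belongs to $\mathscr E$ if it sends each of them diffeomorphically onto $[0,1]$ and, for some $c>0$ and $\lambda>1$, satisfies $|Df^n|\ge c\lambda^n$ wherever $f^n$ is defined.

\begin{cortwo}
Theorems A, B and C hold for smooth $f_0\in\mathscr E$, with approximating maps in $\mathscr E$. In particular, the dense set in \cite[Theorem A]{ST} can be chosen to consist of $C^{1,\omega}$ maps if and only if $\omega$ is not Dini.
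\end{cortwo}

We use the following special case of a theorem of Downarowicz and Serafin.

\begin{theoremds}{\rm(\cite[Theorem 1]{DS})}
For every non-empty metrizable Choquet simplex $\Delta$ and every $h>0$ there is a minimal subshift $Z$ such that $\M(Z)$ is affinely homeomorphic to $\Delta$ and all its members have entropy $h$.
\end{theoremds}

The negative implications come from the next lemma. Its part (a) is known, as a consequence of \cite{Bou01}. We prove both parts together.

\begin{obstruction}
Let $f$ be a non-degenerate $C^1$ map with a repeller, on which $\log|\det Df|$ has modulus of continuity $C\omega$.
\begin{itemize}
\item[(a)] If $\Mmin(f)$ contains a fully supported measure, then $\omega$ is not Dini.
\item[(b)] If $\Mmin(f)$ contains a Gibbs state, then $\omega$ satisfies condition {\rm(a)} of Theorem C.
\end{itemize}
\end{obstruction}

\begin{proof}[Proof of Theorem A, assuming Theorem B and the Obstruction Lemma]
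For (a)$\Rightarrow$(d), apply Theorem B to the subshift given by Theorem 1 with $h=h_0/2$. The extreme points of $\Mmin(f)$ are ergodic, so (d) implies (c) on taking $\Delta$ with uncountably many extreme points. Clearly (c) implies (b). The Obstruction Lemma gives (b)$\Rightarrow$(a).
\end{proof}

The proof of Theorem B uses two perturbations. The first makes the Jacobian, measured in a suitable smooth volume, constant and minimal near a given minimizing set. It uses Moser's flow method \cite{Mo}. The second adds an arbitrary homoclinic orbit to such a set, by spreading the cost of the excursion over the past of the orbit. Divergence of the Dini integral along a backward orbit is also the mechanism in \cite{JZZ,JZ}. Alternating the two perturbations, we move a copy of $Z$ around the repeller until all its measures are fully supported. For Theorem C we repeatedly average the Jacobian along orbits and lower it on a thin set. The remaining cost obeys a recursion of the type studied by Derrida and Retaux \cite{DR}.

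Sect.~\ref{prelim} contains preliminaries and the proofs of the Obstruction Lemma and Corollary 2. Sect.~\ref{perturb} contains the two perturbations. Theorems B and C are proved in Sect.~\ref{secB} and Sect.~\ref{secC}.

\section{Preliminaries}\label{prelim}
Fix a smooth map $f_0$ with a repeller $\Lambda$ and put $T=f_0|_\Lambda$. We write $B(K,r)$ for the open $r$-neighborhood of a point or set $K$, and $B_n(x,r)$ for the set of points whose orbit stays $r$-close to that of $x$ at times $0,\dots,n$.

\subsection{Standard facts}
We use the following facts. See \cite{Shub,Ru,PU}, and \cite{Bou11,Con} for (F3). Facts (F2)--(F5) hold for every repeller of a $C^1$ map.
\begin{itemize}
\item[(F1)] There is an open $C^1$ neighborhood $\N$ of $f_0$ such that each $f\in\N$ has a repeller $\Lambda(f)$ and a conjugacy $H_f\colon\Lambda\to\Lambda(f)$ from $T$ to $f$, with $H_{f_0}=\id$. The maps $H_f^{\pm1}$ are $\alpha$-H\"older, with exponent and constant independent of $f$, and $\sup\dist(H_f,H_g)\le C\|f-g\|_{C^0}$. If $TY\subset Y$ and $g=f$ on $H_f(Y)$, then $H_g=H_f$ on $Y$.
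\item[(F2)] $T$ is open, and some iterate of any non-empty open set is $\Lambda$. Inverse branches of $T^n$ are defined on balls of a fixed radius and contract by $C\lambda^{-n}$. For each small $r$ there is $J$ such that every $B_n(x,r)\subset\Lambda$ is mapped onto $\Lambda$ by $T^{n+J}$ and contains a fixed point of $T^{n+J}$.
\item[(F3)] If $\phi$ is Lipschitz and $\beta$ is its least integral over invariant measures, then $\phi+u\circ T-u\ge\beta$ for some Lipschitz $u$. Equality holds on the support of each measure attaining $\beta$. Hence every invariant measure on such a support also attains $\beta$.
\item[(F4)] There are a mixing one-step subshift of finite type $\Sigma$ and a factor map $\pi\colon\Sigma\to\Lambda$ depending only on non-negative coordinates. The induced map $\pi_*$ on invariant measures is onto and preserves entropy. There is a closed nowhere dense set $\partial\subset\Lambda$ with $T\partial\subset\partial$ such that $\pi(z)$ determines $(z_i)_{i\ge0}$ whenever its orbit avoids $\partial$.
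\item[(F5)] The Gibbs states are the equilibrium states of the potentials $\log p$, where $p>0$ is H\"older and $\sum_{Ty=x}p(y)=1$. Under such a state, $T^Nx,\dots,Tx,x$ is a Markov chain which moves from a point to its preimage $y$ with probability $p(y)$. In particular the state determines $p$.
\end{itemize}

From now on we use $H_f$ to regard measures on $\Lambda(f)$ as measures on $\Lambda$. This preserves the class of Gibbs states. Then $\Mmin(f)$ is the set of minimizing measures of
$$\phi_f=\log|\det Df|\circ H_f ,$$
which depends continuously on $f\in\N$ in the uniform norm. So non-degeneracy is an open condition. Moreover, if $f_k\to f$ in $C^1$ and $\mu_k\in\Mmin(f_k)$, then every limit point of $(\mu_k)$ lies in $\Mmin(f)$. All perturbations are taken small enough to stay in $\N$.

\subsection{Two estimates}
Concavity gives $\min\{1,t/r\}\le\omega(t)/\omega(r)$. Hence, for $0<r\le1$,
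\begin{equation}\label{interp}
\|F\|_{C^1}\le a\ \text{ and }\ \|F\|_{C^2}\le a/r\quad\Longrightarrow\quad\|F\|_{1,\omega}\le Ca/\omega(r).
\end{equation}
The norm of a finite sum of maps with disjoint supports is at most twice the largest of their norms. If $\omega$ is not Dini, then $t/\omega(t)$ decreases to $0$ as $t\downarrow0$, $\liminf_{t\to0}t^{1/2}/\omega(t)=0$, and $\sum_n\omega(rA^{-n})=\infty$ for all $r>0$ and $A>1$.

\begin{lemma}\label{null}
If $f\in\N$ is smooth and $K\subsetneq\Lambda(f)$ is compact with $fK\subset K$, then $\vol K=0$.
\end{lemma}
\begin{proof}
By (F2), $K$ is nowhere dense. By compactness, for each $r>0$ the volume of $B(y,r)\setminus K$ is bounded away from zero over $y\in K$. Fix a small $r$, and consider Bowen balls in $M$. A point mapped outside $K$ lies outside $K$, so bounded distortion of the Jacobian gives
$$\vol(B_n(x,r)\setminus K)\ge c\vol B_n(x,2r)\qquad(x\in K,\ n\ge1).$$
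Take a maximal disjoint family of sets $B_n(x_i,r)$ with $x_i\in K$. The sets $B_n(x_i,2r)$ cover $K$. Hence $c\vol K\le\vol(B(K,C\lambda^{-n})\setminus K)$, which tends to $0$.
\end{proof}

\subsection{Proof of the Obstruction Lemma}
Put $\phi=\log|\det Df|-\chi_{\inf}(f)$ and $W(s)=\Omega(e^{-s})$, and let $S_N\phi$ be the Birkhoff sum. Shadow an orbit segment of length $N$ by a periodic orbit of period $N+J$, as in (F2). The sum of $\phi$ over the periodic orbit is non-negative, and $\sum_{j\le N}\omega(C\lambda^{-j})\le C'W(N)$. So there is $C_0$ with
$$S_N\phi\ge-C_0W(N)\quad\text{on the repeller, for all }N\ge1.$$

Let $2a=\chi_{\sup}(f)-\chi_{\inf}(f)>0$. For each $n$ some point $x_n$ has $S_n\phi(x_n)\ge2an$. Thus the open set $A_n=\{S_n\phi>an\}$ contains $B_n(x_n,r)$, with $r$ independent of $n$. Let $E_{n,N}$ be the set of points which visit $A_n$ at some time in $[0,N-n]$. Splitting the orbit of such a point into three pieces gives $S_N\phi\ge an-2C_0W(N)$ on $E_{n,N}$. For $\mu\in\Mmin(f)$ we have $\int S_N\phi\,d\mu=0$, and therefore
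\begin{equation}\label{obs}
an\,\mu(E_{n,N})\le2C_0W(N).
\end{equation}

(a) For each $n$, a fully supported minimizing measure has an ergodic component $\mu\in\Mmin(f)$ with $\mu(A_n)>0$. Then $\mu(E_{n,N})\to1$ as $N\to\infty$. Since $n$ is arbitrary, \eqref{obs} shows that $W$ is unbounded.

(b) Let $\mu\in\Mmin(f)$ be a Gibbs state and put $p_*=\min p<1$, with $p$ as in (F5). By (F2), from any point the backward chain is in $A_n$ after $n+J$ steps with probability at least $p_*^{n+J}$. Hence $\mu(E_{n,N})\ge1-e^{-1}$ whenever $N\ge(n+J)\lceil p_*^{-(n+J)}\rceil$. For every large $N$ this holds with some $n\ge c\log N$. So \eqref{obs} gives $\liminf W(N)/\log N>0$, which is the required condition. \qed

\subsection{Proof of Corollary 2, assuming the theorems}
Place $[0,1]$ in a longer circle $M$ and extend $f_0\in\mathscr E$ smoothly to $M$. Points just outside $X$ are sent just outside $[0,1]$, and are then expelled by the expansion along the orbits of $0$ and $1$. So the invariant Cantor set is a repeller. It contains $\partial X$.

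If $f$ is close to $f_0$, it maps each of the intervals bounded by the corresponding points of $H_f(\partial X)$ onto $[H_f(0),H_f(1)]$. Choose a smooth diffeomorphism $\kappa$ of $M$ with $\kappa\circ H_f=\id$ on $\partial X$, tending to $\id$ in $C^3$ as $f\to f_0$. Then $\kappa f\kappa^{-1}|_X$ belongs to $\mathscr E$, and its invariant set is $\kappa(\Lambda(f))$. It tends to $f_0$ in $\|\cdot\|_{1,\omega}$ when $f$ does. Smooth conjugation preserves all the properties in the theorems.

Finally, smooth maps are $C^1$ dense in $\mathscr E$. The Obstruction Lemma applies to every map in $\mathscr E$, and shows in particular that $\log|Df|$ is not H\"older for the maps obtained. \qed

\section{Two perturbation lemmas}\label{perturb}
In this section $\omega$ is not Dini. Let $f\in\N$ be smooth. A non-empty compact set $Y\subset\Lambda$ with $TY\subset Y$ is \emph{flat for $f$} if there are a smooth function $u$ on $M$ and $\beta\in\mathbb R$ such that
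\begin{equation}\label{ell}
\ell=\log|\det Df|+u\circ f-u-\beta
\end{equation}
is non-negative on a neighborhood of $\Lambda(f)$ in $M$ and vanishes on a neighborhood of $H_f(Y)$ in $M$. In that case $\beta=\chi_{\inf}(f)$, and every invariant measure on $Y$ is minimizing. Moreover, every compact forward invariant set in a small enough neighborhood of $Y$ is flat.

\subsection{Flattening a minimizing set}
\begin{flattening}
Let $f\in\N$ be smooth, let $K\ne\Lambda$ be the support of a measure in $\Mmin(f)$, and let $V$ be a neighborhood of $K$. There are smooth maps $g$, arbitrarily close to $f$ in $\|\cdot\|_{1,\omega}$, such that $K$ is flat for $g$ and every measure in $\Mmin(g)$ is supported in $V$.
\end{flattening}
\begin{proof}
Put $K'=H_f(K)$. Let $\eta>0$ be small; the constants below do not depend on $\eta$. Apply (F3) to $\log|\det Df|$ on $\Lambda(f)$, and extend the resulting function to a Lipschitz function $u_0$ on $M$. Mollify it to get a smooth $u$ with $|u-u_0|\le C\eta$, $\|u\|_{C^1}\le C$ and $\|u\|_{C^2}\le C/\eta$. Take $\beta=\chi_{\inf}(f)-C_1\eta$ with $C_1$ large. Then the function \eqref{ell} satisfies
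$$\ell>0\ \text{ on }B(\Lambda(f),\eta),\qquad\ell\le C\eta\ \text{ on }B(K',\eta).$$
Choose a smooth $\zeta\colon M\to[0,1]$, supported in $B(K',\eta)$ and equal to $1$ on $B(K',\eta/2)$, with $\|\zeta\|_{C^j}\le C\eta^{-j}$ for $j\le2$. Then $\psi=\zeta\ell$ satisfies $\|\psi\|_{C^j}\le C\eta^{1-j}$ for $j\le2$.

Fix a positive smooth function $J_f$ on $M$ which equals $|\det Df|$ near $\Lambda(f)$. Put $\rho=J_fe^{u\circ f}$ and $\rho'=\rho e^{c-\psi}$, with the constant $c$ chosen so that $\theta=\rho-\rho'$ has integral zero. By Lemma \ref{null}, $\vol B(K',\eta)\to0$. Hence
$$c=o(\eta),\qquad\|\theta\|_{L^{2d}}=o(\eta),\qquad\|\theta\|_{C^j}\le C\eta^{1-j}\quad(j\le2).$$
Solve $\Delta\varphi=\theta$ with $\int\varphi=0$. The $W^{2,2d}$ estimate and the Sobolev embedding give $\|\nabla\varphi\|_{C^0}=o(\eta)$. The Schauder estimates and interpolation give
$$\|\varphi\|_{C^2}\le C\|\theta\|_{C^{0,1/2}}\le C\eta^{1/2},\qquad
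\|\varphi\|_{C^3}\le C\|\theta\|_{C^{1,1/2}}\le C\eta^{-1/2}.$$

Put $\rho_t=\rho'+t\theta$ and $X_t=-\nabla\varphi/\rho_t$ for $0\le t\le1$. Then $\partial_t\rho_t+\operatorname{div}(\rho_tX_t)=0$, so the time-one map $\Phi$ of $X_t$ satisfies $(\rho\circ\Phi)|\det D\Phi|=\rho'$. We have $\|\rho_t\|_{C^1}\le C$ and $\|\rho_t\|_{C^2}\le C/\eta$. So the $C^0$, $C^1$ and $C^2$ norms of $X_t$ are respectively
$$o(\eta),\qquad O(\eta^{1/2}),\qquad O(\eta^{-1/2}).$$
By Gronwall's inequality the same bounds hold for $\Phi-\id$, and hence for $g-f$, where $g=f\circ\Phi$. By \eqref{interp}, $\|g-f\|_{1,\omega}\le C\eta^{1/2}/\omega(\eta)$. This tends to $0$ along a sequence $\eta\to0$.

On $B(\Lambda(f),\eta)$ we have $|\det Dg|e^{u\circ g}=\rho'$, that is,
$$\log|\det Dg|+u\circ g-u-(\beta+c)=(1-\zeta)\ell .$$
By (F1), $\dist(H_g,H_f)=o(\eta)$. Thus $\Lambda(g)\subset B(\Lambda(f),\eta)$ and $H_g(K)\subset B(K',\eta/2)$, so $K$ is flat for $g$. The minimizing measures of $g$ are supported where $\zeta\circ H_g=1$. This set lies in $V$ when $\eta$ is small.
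\end{proof}

\subsection{Lowering the Jacobian in a ball}
\begin{lemma}\label{local}
Let $0<r\le a\le1$. Let $\rho,\rho'$ be positive smooth functions on $B=B(0,r)\subset\mathbb R^d$ with $0\le\rho-\rho'\le a$, whose logarithms have $C^2$ norm at most $C_2$. There is a smooth diffeomorphism $\Phi$ of $B$, fixing $0$ and equal to $\id$ near $\partial B$, such that
$$(\rho\circ\Phi)\det D\Phi\ge\rho',\quad\text{with equality on }B(0,r/2).$$
Moreover $\|\Phi-\id\|_{C^1}\le Ca$ and $\|\Phi-\id\|_{C^2}\le Ca/r$, where $C$ depends only on $C_2$ and $d$.
\end{lemma}
\begin{proof}
Write $x=(x_1,y)$. Put $R(x)=\int_0^{x_1}\rho(t,y)\,dt$, and define $R'$ from $\rho'$ in the same way. Let $\zeta(x)=\zeta_0(|x|/r)$, where $\zeta_0$ is a fixed smooth non-increasing function equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. Put $E=\zeta\cdot(R-R')$. Since $r\le a$, we have $|D^jE|\le Car^{1-j}$ for $j\le2$.

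The number $R(x)-E(x)$ lies between $0$ and $R(x)$. So we can define $\Phi(x)=(\varphi(x),y)$ by
$$R(\varphi(x),y)=R(x)-E(x).$$
Differentiating in $x_1$ gives
$$(\rho\circ\Phi)\det D\Phi=(1-\zeta)\rho+\zeta\rho'-(R-R')\,\partial_1\zeta .$$
Now $x_1(R-R')\ge0$ and $x_1\partial_1\zeta\le0$. Hence the right side is at least $\rho'$, with equality on $B(0,r/2)$. In particular $\Phi$ is increasing on each segment parallel to the first axis, so it is a diffeomorphism. Implicit differentiation gives $\|\Phi-\id\|_{C^1}\le C\|E\|_{C^1}$ and $\|\Phi-\id\|_{C^2}\le C(1+\|E\|_{C^2})$.
\end{proof}

\subsection{Adding a homoclinic orbit}
\begin{connecting}
Let $Y$ be flat for a smooth $f\in\N$. Let $\Gamma=\{x_n\}_{n\in\mathbb Z}\subset\Lambda$ satisfy $Tx_n=x_{n+1}$ and $\dist(x_n,Y)\to0$ as $|n|\to\infty$. There are smooth maps $g$, arbitrarily close to $f$ in $\|\cdot\|_{1,\omega}$, for which $Y\cup\Gamma$ is flat.
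\end{connecting}
\begin{proof}
We identify $Y$ and $\Gamma$ with their images under $H_f$. Let $u,\beta,\ell$ be as in \eqref{ell}, and let $U_0\supset Y$ be an open set on which $\ell=0$. If $\Gamma\subset U_0$, take $g=f$. Otherwise index $\Gamma$ backwards as $\{z_n\}$, so that
$$f(z_n)=z_{n-1},\qquad z_0\notin U_0,\qquad z_n\in U_0\ \text{ for }n<0.$$
Then $z_0$ is not periodic. So it lies at a positive distance from the compact set $Y\cup\{z_n:n\ne0\}$.

\medskip\noindent\emph{Step 1: Construction of $g$.}
Let $r,\tau>0$ be small. Put $A=2\Lip(f)+2$, and for $n\geq0$ put $r_n=rA^{-n}$, $B_n=B(z_n,r_n)$ and $B_n'=B(z_n,r_n/2)$. Then $f(\overline{B_n})\subset B'_{n-1}$ for $n\ge1$. For small $r$, the ball $\overline{B_0}$ misses all the other closed balls and meets $Y\cup\Gamma$ only at $z_0$. Applying iterates of $f$, we see that the balls $\overline{B_n}$ are pairwise disjoint and that $\overline{B_n}$ meets $Y\cup\Gamma$ only at $z_n$. For small $r$ we also have $\ell\ge0$ on every $B_n$, and $B_n\subset U_0$ for all $n>s$, where $s$ is a fixed integer.

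Put $c_n=\inf_{B_n}\ell\ge0$ for $0\le n\le s$. Since $\sum\omega(r_n)=\infty$, we can choose $N>s$ and $c_n\in[-\tau\omega(r_n),0]$ for $s<n\le N$ so that $c_0+\dots+c_N=0$. The partial sums $t_n=c_0+\dots+c_n$ are non-negative, and $t_N=0$. For every $n\le N$,
$$0\le\ell-c_n\le Cr_n+\tau\omega(r_n)\quad\text{on }B_n.$$
Here and below $C$ is independent of $r,\tau,n,N$.

Apply Lemma \ref{local} in normal coordinates on each $B_n$, $n\le N$. Take for $\rho$ and $\rho'$ the densities of $|\det Df|e^{u\circ f}\vol$ and $e^{u+\beta+c_n}\vol$, and take $a=C(r_n+\tau\omega(r_n))$. Let $\Phi$ be the resulting diffeomorphism, equal to $\id$ off these balls, and put $g=f\circ\Phi$. By \eqref{interp} and disjointness,
$$\|g-f\|_{1,\omega}\le C\bigl(r/\omega(r)+\tau\bigr),$$
which is as small as we wish. Since $g=f$ on $Y\cup\Gamma$, the conjugacy is unchanged there. The function $\ell_g=\log|\det Dg|+u\circ g-u-\beta$ equals $\ell$ off the balls. It is at least $c_n$ on $B_n$ and equals $c_n$ on $B_n'$.

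\medskip\noindent\emph{Step 2: Flatness.}
Choose smooth $\zeta_n\colon M\to[0,1]$, supported in $B_n$ and equal to $1$ on $B_n'$. Put $v=\sum_{n\le N}t_n\zeta_n\ge0$ and $\ell'=\ell_g+v\circ g-v$. For $1\le n\le N$ we have $g(B_n)=f(B_n)\subset B'_{n-1}$, so
$$\ell'\ge c_n+t_{n-1}-t_n\zeta_n\ge0\quad\text{on }B_n,$$
and $\ell'=0$ on $B_n'$. On $B_0$ we have $\ell'\ge c_0-t_0\zeta_0\ge0$. Also $\ell'=0$ near $z_0$, because $v$ vanishes near $z_{-1}$. Off the balls $\ell'=\ell+v\circ g\ge\ell$. Thus $\ell'\ge0$ on a fixed neighborhood of $\Lambda(f)$, which contains $\Lambda(g)$ when $g$ is close to $f$.

Every other point $x$ of $Y\cup\Gamma$ lies in $U_0$ and outside $\overline{B_0},\dots,\overline{B_N}$. The function $v$ vanishes near $x$ and near $g(x)$; for $x=z_{N+1}$ this uses $t_N=0$. So $\ell'=0$ near $x$. Hence $Y\cup\Gamma$ is flat for $g$, with $u+v$ in place of $u$.
\end{proof}

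\section{On the proof of Theorem B}\label{secB}
We say that a subshift $Y\subset\Sigma$ is flat for $f$ if $\pi(Y)$ is. By continuity of $\pi$,
\begin{equation}\label{words}
\parbox{0.82\textwidth}{if $Y$ is flat and $n$ is large, then every subshift of $\Sigma$ whose words of length $n$ all occur in $Y$ is flat.}
\end{equation}
For Borel maps $\Psi,\Psi'$ from a subshift $Z$ to $\Sigma$ which commute with the shift, put
$$\bar d(\Psi,\Psi')=\sup_{\nu\in\M(Z)}\nu\{z:\Psi(z)_0\ne\Psi'(z)_0\}.$$

\subsection{A first flat copy of $Z$}
\begin{lemma}\label{start}
For every $\eps>0$ there is $h_0>0$ with $h_0\ge h^*(f_0)$ and the following property. Every infinite minimal subshift $Z$ with $h_{\rm top}(Z)<h_0$ is conjugate to a subshift of $\Sigma$ which is flat for a smooth map $f_1$ with $\|f_1-f_0\|_{1,\omega}<\eps$.
\end{lemma}
\begin{proof}
Let $\mu\in\Mmin(f_0)$ have support $K\ne\Lambda$. We claim that some smooth map $\eps$-close to $f_0$ has a flat mixing subshift of finite type whose entropy is positive and at least $h(\mu)$.

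The Flattening Lemma makes $K$ flat. Then $\{z:\pi\sigma^iz\in K\text{ for all }i\in\mathbb Z\}$ is a flat proper subshift of entropy at least $h(\mu)$. Take the subshift of finite type defined by its words of a large length, and then an irreducible component $Y$ of largest entropy. By \eqref{words}, $Y$ is flat. Also $Y\ne\Sigma$ and $h_{\rm top}(Y)\ge h(\mu)$.

Let $y\in Y$ have period $q$. Since $\Sigma$ is mixing, there is $x\in\Sigma\setminus Y$ with $x_i=y_i$ for $i\ll0$ and $x_i=y_{i+1}$ for $i\gg0$. The Connecting Lemma makes the union of $Y$ and the orbit of $x$ flat. Consider the subshift of finite type defined by the words of a large length in this union. It is flat by \eqref{words}. Its graph is strongly connected, and has a cycle of length $q$ and a cycle of length congruent to $-1$ modulo $q$. So it is mixing. It contains $Y$ and the non-periodic point $x$, which proves the claim.

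By (F3), a minimal subset of the support of a minimizing measure is itself the support of a minimizing measure. It differs from $\Lambda$, which contains periodic points. Let $h_1>0$ be the entropy which the claim gives for such a measure, and put $h_0=\max\{h_1,h^*(f_0)\}$.

If $h_{\rm top}(Z)<h^*(f_0)$, choose instead $\mu\in\Mmin(f_0)$ with $h(\mu)>h_{\rm top}(Z)$. We may assume that $\mu$ is not fully supported. Indeed, otherwise all measures are minimizing by (F3), and we take the image of a measure on a proper subshift of $\Sigma$ of nearly full entropy. The image of that subshift is proper, because its entropy is less than $h_{\rm top}(T)$.

In either case the claim gives a flat mixing subshift of finite type of entropy greater than $h_{\rm top}(Z)$. By Krieger's embedding theorem \cite{Kr}, a subshift without periodic points embeds in every mixing subshift of finite type of larger entropy.
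\end{proof}

\subsection{Inserting a word}
The next lemma is a marker argument in the manner of \cite{Kr}.

\begin{lemma}\label{recode}
Let $Y\subset\Sigma$ be an infinite minimal subshift and $w$ a word of $\Sigma$. There is $x\in\Sigma$, differing from a point of $Y$ in finitely many coordinates, with the following property. For all $n\geq1$ and $\delta>0$ there is a conjugacy $\Psi$ from $Y$ onto a subshift $Y'\subset\Sigma$ such that $w$ occurs in $Y'$, every word of length $n$ of $Y'$ occurs in $Y$ or in $x$, and $\bar d(\Psi,\id)<\delta$.
\end{lemma}
\begin{proof}
Lengthening $w$, we may assume that it does not occur in $Y$. Fix $y\in Y$. Choose $l\ge1$ and $x\in\Sigma$ which contains $w$ and agrees with $y$ outside $[0,l)$. We may assume $n>|w|$. Take $t>\max\{2(l+n),l/\delta\}$. Since $y$ is not periodic, there is $R>l+n$ such that all return times to
$$E=\{z\in Y:z_{[-R,R]}=y_{[-R,R]}\}$$
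exceed $t$. Define $\Psi(z)$ by replacing $z_{[i,i+l)}$ with $x_{[0,l)}$ whenever $\sigma^iz\in E$.

A word of length $n$ in $\Psi(z)$ meets at most one replaced interval. It occurs in $x$ if it meets one, and in $Y$ otherwise. In particular $\Psi(z)\in\Sigma$. Also $\bar d(\Psi,\id)\le l/t<\delta$.

The positions at which $w$ occurs in $x$ form a non-empty set $P\subset(-n,l)$. The positions at which it occurs in $\Psi(z)$ form the union of the sets $i+P$ over all $i$ with $\sigma^iz\in E$. Since $t>2(l+n)$, this union determines those $i$. Restoring $y_{[0,l)}$ at each of them recovers $z$. So $\Psi$ is injective.
\end{proof}

\subsection{End of the proof of Theorem B}
Apply Lemma \ref{start} with $\eps/2$ to get $h_0$. Given $Z$, it provides $f_1$ and a conjugacy $\Psi_1\colon Z\to Y_1$, with $Y_1$ flat for $f_1$. Put $\delta_1=\eps/4$. Enumerate the words of $\Sigma$ as $w_2,w_3,\dots$, and fix a metric for the weak* topology. For $k\ge2$ we construct smooth maps $f_k$, conjugacies $\Psi_k\colon Z\to Y_k\subset\Sigma$ and numbers $0<\delta_k\le\delta_{k-1}/2$ such that:
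\begin{itemize}
\item[(i)] $Y_k$ is flat for $f_k$, $\|f_k-f_{k-1}\|_{1,\omega}<\delta_{k-1}$ and $\bar d(\Psi_k,\Psi_{k-1})<\delta_{k-1}$;
\item[(ii)] if $\|g-f_k\|_{1,\omega}\le2\delta_k$, then every measure in $\Mmin(g)$ is within $1/k$ of $\pi_*\M(Y_k)$;
\item[(iii)] $\nu([w_k])>2|w_k|\delta_k$ for every $\nu\in\M(Y_k)$;
\item[(iv)] $\Psi_k^{-1}$ is a sliding block code with a window of length $l_k$, and $l_k\delta_k\le2^{-k}$.
\end{itemize}

Suppose stage $k-1$ is complete. Let $x$ be given by Lemma \ref{recode} for $Y_{k-1}$ and $w_k$. By the Connecting Lemma, a perturbation of size less than $\delta_{k-1}/2$ makes the union of $Y_{k-1}$ and the orbit of $x$ flat. Now take $n$ as in \eqref{words} for this union, and take $\delta=\delta_{k-1}$. Lemma \ref{recode} gives a conjugacy $\Psi$ onto a flat subshift $Y_k$. Put $\Psi_k=\Psi\circ\Psi_{k-1}$.

The set $\pi(Y_k)$ is minimal and flat. So it is the support of a minimizing measure and differs from $\Lambda$. By compactness, invariant measures supported in a small enough neighborhood of it are within $1/(2k)$ of $\pi_*\M(Y_k)$. Apply the Flattening Lemma with that neighborhood, with a perturbation of size less than $\delta_{k-1}/2$, to obtain $f_k$. This gives (i). For small $\delta_k$, (ii) holds by upper semicontinuity of $\Mmin$, (iii) holds because $w_k$ occurs in the minimal subshift $Y_k$, and (iv) is clear.

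The maps $f_k$ converge to a map $f$ with $\|f-f_0\|_{1,\omega}<\eps$ and $\|f-f_k\|_{1,\omega}\le2\delta_k$. By (i) and the Borel--Cantelli lemma, each coordinate of $\Psi_k(z)$ is eventually constant on an invariant Borel set which has full measure for every $\nu\in\M(Z)$. The limit $\Psi_\infty$ commutes with the shift and satisfies $\bar d(\Psi_\infty,\Psi_k)\le2\delta_k$. Hence the affine map $(\Psi_\infty)_*$ is the uniform limit of the maps $(\Psi_k)_*$, and it is continuous.

By (iv) and Borel--Cantelli again, for almost every $z$ the block code of $\Psi_k^{-1}$, applied to $\Psi_\infty(z)$, returns $z_0$ for all large $k$. Thus $\Psi_\infty$ is injective on one invariant Borel set which has full measure for every $\nu$. So $(\Psi_\infty)_*$ is injective, and $(\Psi_\infty)_*\nu$ is isomorphic to $\nu$. By (iii), $(\Psi_\infty)_*\nu$ gives positive measure to every cylinder of $\Sigma$.

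Put $\Theta=\pi_*(\Psi_\infty)_*$. Every $\Theta\nu$ is fully supported. If $\nu$ is ergodic, then $\Theta\nu$-almost every orbit is dense, so $\Theta\nu(\partial)=0$. By ergodic decomposition this holds for all $\nu$. It follows from (F4) that $\Theta$ is injective and that $(\sigma,(\Psi_\infty)_*\nu)$ is the natural extension of $(T,\Theta\nu)$.

Finally, $\Theta\nu$ is the limit of the measures $\pi_*(\Psi_k)_*\nu\in\Mmin(f_k)$, so it lies in $\Mmin(f)$. Conversely, (ii) and uniform convergence show that every measure in $\Mmin(f)$ lies in the compact set $\Theta(\M(Z))$. Thus $\Theta$ is an affine homeomorphism onto $\Mmin(f)$. No periodic measure is minimizing, so $f$ is non-degenerate. \qed

\section{On the proof of Theorem C}\label{secC}
The implication (c)$\Rightarrow$(b) is trivial, and (b)$\Rightarrow$(a) is the Obstruction Lemma. We assume (a) and prove (c). Note that $\omega$ is not Dini. We write $[\,\cdot\,]_\alpha$ for the H\"older constant, with $\alpha$ as in (F1), and $t_+=\max\{t,0\}$.

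\subsection{Lowering the Jacobian on a thin set}
The vector field in the next proof is of the kind used in Lusin-type theorems for the Jacobian on singular measures; compare \cite{DM}. Here the thin set moves when the map is perturbed, and we handle this by a fixed point argument.

\begin{lemma}\label{thin}
There are $L\in\mathbb N$ and $C_3,n_*>0$ with the following property. Let $n\ge n_*$ and $0<\epsilon\le1/2$. Suppose that:
\begin{itemize}
\item[-] $f$ is smooth, $\|f\|_{C^2}\le e^n$, and the closed $C^1$ ball of radius $C_3(\epsilon+e^{-n})$ about $f$ lies in $\N$;
\item[-] $a\colon\Lambda\to[0,\epsilon]$ satisfies $[a]_\alpha\le e^n$;
\item[-] $G\subset\Lambda$ is covered by at most $e^n$ balls of radius $e^{-Ln}$, with centers $x_i\in\Lambda$.
\end{itemize}
Then there is a smooth $g$ with $\|g-f\|_{C^1}\le C_3(\epsilon+e^{-n})$, $\|g\|_{C^2}\le e^{Ln}$ and
$$-a-e^{-n}\le\phi_g-\phi_f\le-a\mathbf 1_G+e^{-n}.$$
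\end{lemma}
\begin{proof}
The function $1-\exp(-a\circ H_f^{-1}/d)$ on $\Lambda(f)$ is $\alpha^2$-H\"older with constant $Ce^n$. Extending and mollifying it, we get a smooth $A\colon M\to[0,\epsilon]$ which is within $e^{-2n}$ of it on $\Lambda(f)$ and satisfies $\|A\|_{C^2}\le e^{L_1n}$, where $L_1\ge1$ depends only on $\alpha$. Put $r=e^{-(L_1+4)n}$. By (F1), choose $L\ge L_1+6$ so large that, for $n\geq n_*$, every $H_g$ maps balls of radius $e^{-Ln}$ to sets of diameter at most $r$.

Let $\xi_1,\dots,\xi_m$ be the coordinate functions of $\mathbb R^m$, restricted to $M$. Then $\sum_j\nabla\xi_j\otimes\nabla\xi_j=I$ on each tangent space. Take $R$ with $M\subset[-R,R]^m$. Fix a smooth $\kappa\ge0$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Fix a smooth $\vartheta\colon[0,\infty)\to[0,1]$ with $\vartheta(0)=0$ and $\vartheta=1$ on $[1,\infty)$. For a parameter $t=(t_{ij})$ with entries in $[-R,R]$, define
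$$\zeta_j(s)=\vartheta\Bigl(\sum_i\kappa\Bigl(\frac{s-t_{ij}}r\Bigr)\Bigr),\qquad
X=-A\sum_j\Bigl(\int_{-\infty}^{\xi_j}\zeta_j(s)\,ds\Bigr)\nabla\xi_j .$$
The integrals are at most $4e^nr$, and $|\zeta_j'|\le Ce^n/r$. Hence, uniformly in $t$,
$$\|X\|_{C^0}\le Ce^nr,\qquad\|X\|_{C^2}\le Ce^n/r,\qquad\nabla X=-AP+O(e^{-3n}),$$
where $P=\sum_j\zeta_j(\xi_j)\nabla\xi_j\otimes\nabla\xi_j$ satisfies $0\le P\le I$. Put $\Phi(x)=\exp_xX(x)$ and $g_t=f\circ\Phi$. By the chain rule, $g_t$ satisfies the two norm bounds of the lemma, and $\|g_t-f\|_{C^0}\le Ce^nr$.

By (F1), the map $t\mapsto\bigl(\xi_j(H_{g_t}x_i)\bigr)_{i,j}$ is a continuous self-map of a cube. Let $t$ be a fixed point, given by Brouwer's theorem, and put $g=g_t$. If $x\in G$, there is $i$ with $|\xi_j(H_gx)-t_{ij}|\le r$ for all $j$. So $P=I$ on $H_g(G)$.

For $x\in\Lambda$, both $H_gx$ and $\Phi(H_gx)$ are within $Ce^nr$ of $H_fx$. The bounds on $\|f\|_{C^2}$ and $\|A\|_{C^2}$ therefore give
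\begin{gather*}
\phi_g(x)-\phi_f(x)=\log\det(I-AP)(H_gx)+O(e^{-2n}),\\
d\log(1-A(H_gx))=-a(x)+O(e^{-2n}).
\end{gather*}
Since $(1-A)^d\le\det(I-AP)\le1$, with equality on the left where $P=I$, the lemma follows for large $n_*$.
\end{proof}

\subsection{Gibbs states with sparse defects}
Let $O$ be a periodic orbit of $T$ and $V=B(O,r)\cap\Lambda$. Here $r$ is so small that $V\ne\Lambda$, that the balls about the points of $O$ are disjoint, and that a point of $B(o,r)$, $o\in O$, can be mapped into $V$ only through $B(To,r)$. A time $i$ is a \emph{defect} of $x$ if $T^ix\notin V$.

\begin{lemma}\label{gibbs}
For every $\delta>0$ there are uncountably many Gibbs states $\mu$ such that, for every finite set $I$ of non-negative integers,
\begin{equation}\label{peierls}
\mu\{x:\text{every $i\in I$ is a defect of $x$}\}\le\delta^{|I|}.
\end{equation}
\end{lemma}
\begin{proof}
Fix $\vartheta\in(\lambda^{-1},1)$. Let $F(x)$ be the infimum of $\sum_{n\ge0}\vartheta^{-n}\dist(x_n,O)$ over all backward orbits, $x_0=x$ and $Tx_{n+1}=x_n$. By (F2), $F$ is finite and Lipschitz. Also $F\ge\dist(\cdot,O)$, and every $x$ has a preimage $y$ with $F(y)\le\vartheta F(x)$. Choose $\kappa>0$ and $J\geq1$ with $\vartheta^J\max F+\kappa/(1-\vartheta)<r$. Put
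$$\psi(y)=(\kappa+\vartheta F(Ty)-F(y))_+,\quad
p_0(y)=\frac{\psi(y)}{\sum_{Ty'=Ty}\psi(y')},\quad p_1(y)=\frac1{\#T^{-1}(Ty)}.$$
The functions $p_0,p_1$ are Lipschitz, and each sums to $1$ over the preimages of any point. Any $J$ consecutive backward steps with $p_0>0$ end in $V$. Since $V\ne\Lambda$, this shows that $p_0\ne p_1$.

For $0<s<1/J$ let $\mu_s$ be the Gibbs state of $\log((1-s)p_0+sp_1)$. These states are distinct by (F5). Generate each step of the backward chain by tossing an independent coin, which selects $p_1$ with probability $s$ and $p_0$ otherwise. If $i$ is a defect, one of the $J$ steps producing $T^{i+J-1}x,\dots,T^ix$ selected $p_1$. The set $I$ contains at least $|I|/J$ elements which are mutually at least $J$ apart. So the left side of \eqref{peierls} is at most $(Js)^{|I|/J}$, and all small $s$ will do.
\end{proof}

\begin{lemma}\label{cover}
There are $L'\in\mathbb N$ and $\gamma\in(0,1)$ such that, for all large integers $n$, the set
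$$G(n)=\{x:\text{$x$ has at most $\gamma L'n$ defects in $[0,L'n)$}\}$$
is covered by at most $e^n$ balls of radius $e^{-Ln}$ centered in $\Lambda$.
\end{lemma}
\begin{proof}
Partition $\Lambda$ into $Q$ sets of small diameter, among them the balls which form $V$. By (F2) we can choose $L'$ so that points with the same itinerary of length $L'n$ are less than $e^{-Ln}$ apart. An itinerary is determined by the set of defects and by the symbols at time $0$, at the defects, and immediately after the defects. So $G(n)$ has at most $Q^{2\gamma L'n+1}\sum_{j\le\gamma L'n}\binom{L'n}j$ itineraries. This is at most $e^n$ when $\gamma$ is small and $n$ is large.
\end{proof}

\subsection{Sizes of the perturbations}
Put $b=2L+2$. For an integer $n_0$, put $n_k=n_0b^k$ and $\omega_k=\omega(e^{-2Ln_k})$. The function $W(s)=\Omega(e^{-s})=\int_0^s\omega(e^{-t})\,dt$ is $o(s)$. By (a), it is at least $c\log s$ for large $s$. For every $\kappa>0$ and all large $s$ we therefore have $e^{\kappa s}\omega(e^{-s})\ge W(e^{\kappa s})-W(s)\ge1$. That is,
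\begin{equation}\label{slow}
\omega(t)\ge t^\kappa\quad\text{for all small }t.
\end{equation}

\begin{lemma}\label{budget}
For every $\tau>0$ and every sufficiently large $n_0$ there is a sequence $(\epsilon_k)_{k\ge0}$ with
$$\epsilon_k\ge4e^{-n_k/b},\qquad\sum_{j\ge k}\epsilon_j\le4\tau\omega_k,\qquad\liminf_{k\to\infty}\frac1k\sum_{j\le k}b^j\epsilon_j>0 .$$
\end{lemma}
\begin{proof}
Put $S_k=\sum_{j\le k}b^j\omega_j$. Then $W(2Ln_{k+1})-W(2Ln_0)\le2Ln_0bS_k$. So there is $c_0>0$ with $S_k\ge4c_0k$ for large $k$. Let $\epsilon_k'=c_0kb^{-k}$ if this number is at most $\omega_{k+1}$, and $\epsilon_k'=0$ otherwise. Define
$$\epsilon_k=\tau(\omega_k-\omega_{k+1}+\epsilon_k')+4e^{-n_k/b}.$$
The sum $\sum_{j\ge k}\epsilon_j'$ is at most twice its first non-zero term, hence at most $2\omega_k$. By \eqref{slow}, $\sum_{j\ge k}4e^{-n_j/b}\le\tau\omega_k$ for all $k$ if $n_0$ is large. This proves the second inequality.

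For the third, let $k$ be large. If $\epsilon'_k\ne0$, then $b^k\epsilon_k'=c_0k$. Otherwise $b^k\omega_{k+1}<c_0k$, and so
$$\sum_{j\le k}b^j(\omega_j-\omega_{j+1})\ge S_k/2-b^k\omega_{k+1}\ge c_0k .\qedhere$$
\end{proof}

\subsection{Construction of the map}
As in Lemma \ref{start}, some measure in $\Mmin(f_0)$ has support $K\ne\Lambda$. The Flattening Lemma gives a smooth map $g_0$, arbitrarily close to $f_0$, for which $K$ is flat and no minimizing measure is fully supported. In particular $g_0$ is non-degenerate. Let $\ell_0\ge0$ be the corresponding function \eqref{ell}, composed with $H_{g_0}$. It is $\alpha$-H\"older and vanishes near $K$. By shadowing, every neighborhood of $K$ contains a periodic orbit. So we can choose $O$ and $V$ as above with $\ell_0=0$ on $V$.

Take $\tau$ small, then $n_0$ large, and then $(\epsilon_k)$ from Lemma \ref{budget}. We construct smooth maps $g_k$ and functions $\ell_k\ge0$ on $\Lambda$ with
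\begin{equation}\label{induct}
\|g_k\|_{C^2}\le e^{n_k},\qquad[\ell_k]_\alpha\le e^{n_k/2}.
\end{equation}
These bounds hold for $k=0$ if $n_0$ is large. Given $g_k$ and $\ell_k$, put
$$\bar\ell_k=\frac1b\sum_{j=0}^{b-1}\ell_k\circ T^{jb^k}.$$
For large $n_0$ we have $[\bar\ell_k]_\alpha\le\Lip(T)^{b^{k+1}}e^{n_k/2}\le e^{n_k}$. Apply Lemma \ref{thin} to $g_k$ with $n=n_k$, $\epsilon=\epsilon_k$, $a=\min\{\bar\ell_k,\epsilon_k\}$ and $G=G(n_k)$. The first hypothesis holds because $\sum\epsilon_k$ is small. Call the resulting map $g_{k+1}$, and put
$$\ell_{k+1}=\bar\ell_k+\phi_{g_{k+1}}-\phi_{g_k}+e^{-n_k}.$$
Then $\|g_{k+1}\|_{C^2}\le e^{Ln_k}$ and $[\ell_{k+1}]_\alpha\le e^{n_k}+Ce^{Ln_k}\le e^{n_{k+1}/2}$, so \eqref{induct} persists. Since $2e^{-n_k}\le\epsilon_{k+1}/2$, Lemma \ref{thin} also gives
\begin{equation}\label{step}
0\le\ell_{k+1}\le\bigl(\bar\ell_k-\epsilon_k\mathbf 1_{G(n_k)}\bigr)_++\epsilon_{k+1}/2 .
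\end{equation}
By induction there are constants $\beta_k$ such that
\begin{equation}\label{cohom}
\int\phi_{g_k}\,d\nu=\beta_k+\int\ell_k\,d\nu\quad\text{for every invariant measure }\nu.
\end{equation}

We have $\|g_{k+1}-g_k\|_{C^1}\le C\epsilon_k$ and $\|g_{k+1}-g_k\|_{C^2}\le2e^{Ln_k}$. So $g_k$ converges in $C^1$ to a map $f$. Consider two points at distance $t$, and let $k_1$ be the least $k$ with $e^{-2Ln_k}<t$. The steps $k\ge k_1$ contribute at most $C\tau\omega_{k_1}\le C\tau\omega(t)$ to the oscillation of $Df-Dg_0$ between these points. Steps $k<k_1$ exist only if $t\le e^{-2Ln_0}$. They contribute at most
$$Ct\,e^{Ln_{k_1-1}}\le Ct^{1/2}\le\tau\omega(t),$$
by \eqref{slow}, if $n_0$ is large. Hence $\|f-g_0\|_{1,\omega}\le C\tau$, with $C$ independent of $\tau$ and $n_0$. For small $\tau$ the map $f$ is non-degenerate and as close to $f_0$ as we wish.

\subsection{End of the proof of Theorem C}
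We show that there is $\delta>0$ such that
\begin{equation}\label{goal}
\int\ell_k\,d\mu\to0\quad\text{for every invariant $\mu$ satisfying \eqref{peierls}.}
\end{equation}
This suffices. Indeed, \eqref{cohom} and $\ell_k\ge0$ give
$$\int\phi_{g_k}\,d\mu\le\int\phi_{g_k}\,d\nu+\int\ell_k\,d\mu$$
for every invariant $\nu$. Letting $k\to\infty$ gives $\mu\in\Mmin(f)$, and Lemma \ref{gibbs} supplies uncountably many such Gibbs states.

Put $R_k=b^k(\ell_k-\epsilon_k/2)_+$. Put $e_0=1$ and $e_{k+1}=b^{k+1}\epsilon_k/2$. By \eqref{step}, $R_k\le Bb^k$, where $B=\sup\ell_0+\sum\epsilon_j$. Moreover $R_0=0$ on $V$, and
\begin{equation}\label{rec}
R_{k+1}\le\Bigl(\sum_{j=0}^{b-1}R_k\circ T^{jb^k}-e_{k+1}\Bigr)_+\quad\text{on }G(n_k).
\end{equation}
By Lemma \ref{budget}, $B'=B+\sum b^{-k}e_k$ is finite, and there is $c_1>0$ with
\begin{equation}\label{partial}
e_0+\dots+e_k\ge c_1(k+1)\quad\text{for all }k\ge0.
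\end{equation}

\medskip\noindent\emph{Step 1: Unfolding the recursion.}
Fix $N\geq1$. For $0\le k\le N$, a \emph{block of level $k$} is an integer interval $[i,i+b^k)\subset[0,b^N)$ with $i$ divisible by $b^k$. The blocks form a $b$-ary tree under inclusion. Given $x$, the \emph{value} of such a block is $R_k(T^ix)$. The block is \emph{bad} if $k\ge1$ and $T^ix\notin G(n_{k-1})$, or if $k=0$ and $T^ix\notin V$.

Suppose $R_N(x)>0$. Descend from the root, stopping at bad blocks and passing from any other block to its children of positive value. By \eqref{rec} there is at least one such child, and a block of level $0$ with positive value is bad. We obtain a rooted subtree $\mathcal T$ whose terminal blocks are all bad. Let $I$ be their union. By \eqref{rec},
$$R_N(x)\le B|I|-\sum_{\text{non-terminal }v\in\mathcal T}e_{{\rm level}(v)} .$$

Let $a_k$ be the number of blocks of level $k$ which meet $I$. This sequence is non-increasing, and $\sum a_k\ge|\mathcal T|$. Summation by parts and \eqref{partial} give $\sum a_ke_k\ge c_1|\mathcal T|$. A block which meets $I$ is either a non-terminal block of $\mathcal T$ or a subset of $I$. At most $|I|b^{-k}$ blocks of level $k$ are subsets of $I$. Therefore
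\begin{equation}\label{tree}
R_N(x)\le B'|I|-c_1|\mathcal T| .
\end{equation}

\medskip\noindent\emph{Step 2: Summing over trees.}
Fix a rooted subtree $\mathcal T$, and let $I$ be the union of its terminal blocks. To a terminal block $[i,i+b^k)$ assign the window $[i,i+L'n_{k-1})$ if $k\ge1$, and $\{i\}$ if $k=0$. Since $n_0\ge b$, the window contains the block. If the block is bad, the proportion of defects in its window exceeds $\gamma$.

Let $I'\supset I$ be the union of the windows. Some subfamily of the windows covers $I'$ with multiplicity at most two. So if all terminal blocks are bad, then $I'$ contains at least $\gamma|I'|/2$ defects. Put $q=2\delta^{\gamma/2}$ and suppose $q\le1$. By \eqref{peierls}, this event has measure at most $2^{|I'|}\delta^{\gamma|I'|/2}\le q^{|I|}$.

There are at most $2^{bs}$ rooted subtrees with $s$ blocks. Choose $\theta>0$ with $2^be^{-\theta c_1}\le1/2$, and then $\delta$ with $qe^{\theta B'}\le1$. Neither choice depends on $N$. By \eqref{tree},
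$$\int e^{\theta R_N}\,d\mu\le1+\sum_{\mathcal T}\bigl(qe^{\theta B'}\bigr)^{|I|}e^{-\theta c_1|\mathcal T|}\le1+\sum_{s\ge1}2^{-s}=2 .$$
Consequently $\int\ell_N\,d\mu\le\epsilon_N/2+b^{-N}/\theta\to0$. This proves \eqref{goal} and Theorem C. \qed

\end{document}
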